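\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qin}{Q_{\textnormal{in}}}
\newcommand{\qout}{Q_{\textnormal{out}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{An Elementary Reachability Oracle for Transmission Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ consist of $n$ points in the plane, each point $p$ having a radius $r_p>0$. Its transmission graph has an edge from $p$ to every other point within distance $r_p$. An and Oh proved that in $O(n^{5/3})$ time one can build a data structure of size $O(n^{5/3})$ that decides in $O(n^{2/3})$ time whether one point reaches another. We give a short, self-contained proof of this theorem that uses only sorting, plane sweep and graph search. The proof yields size $O(n^{3/2})$ and query time $O(\sqrt n)$, as in the later oracle of de~Berg, with deterministic preprocessing time $O(n^{3/2}\log n)$.
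\end{abstract}

\section{Introduction}
A network of radio stations of equal power is commonly modeled by the intersection graph of a set of unit disks. Communication is then symmetric, and the connected components tell us which stations can exchange messages. When the powers differ, a station may hear another one without being able to reply, so the model has to be directed.

\medskip
Let $P$ be a set of $n$ points in the plane with radii $r_p>0$, and write $D_p$ for the closed disk with center $p$ and radius $r_p$. The \emph{transmission graph} $G=(P,E)$ has an edge $(p,q)$ whenever $p\neq q$ and $q\in D_p$, that is, whenever the Euclidean distance $|pq|$ is positive and at most $r_p$. A point $s$ \emph{reaches} a point $t$ if there is a directed $s$-$t$ path, possibly with no edges.

\medskip
A \emph{reachability oracle} is a data structure that, given $s,t\in P$, decides whether $s$ reaches $t$ in $G$. Since $G$ can have $\Theta(n^2)$ edges, an oracle with subquadratic preprocessing time has to be built without listing them. We work in the usual real RAM model, in which lines and circles can be intersected in constant time. We make no general position assumption.

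\subsection{Previous Work.}
Three lines of work are relevant here. Below, $\Psi$ is the largest radius divided by the smallest one.
\begin{itemize}
\item \textbf{Spanners.}
Kaplan et al.~\cite{KMRS18} showed that a variant of the Yao graph is a spanner of $G$ with $O(n)$ edges, and computed it in near-linear time. An and Oh~\cite{AO} used a $\Theta$-graph instead. They compute it in $O(n\log^3 n)$ time with a three-level range tree whose nodes store power diagrams.

\item \textbf{Reachability oracles.}
The bounds of the first oracles~\cite{KMRS20} depend on $\Psi$. The main theorem of An and Oh~\cite[Theorem~15]{AO} removes this dependence: it gives size $O(n^{5/3})$, query time $O(n^{2/3})$ and preprocessing time $O(n^{5/3})$. Their proof extracts \emph{chains} of overlapping disks using Chan's dynamic lower envelopes~\cite{Chan19}. It then builds a second structure for the remaining disks from the circle separators of Miller, Teng and Vavasis~\cite{MTV}.

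The work closest to ours is that of de~Berg~\cite{dB}, who moved the chains into the separators and obtained size $O(n^{3/2})$, query time $O(\sqrt n)$ and preprocessing time $O(n^{3/2})$. His proof rests on the spanner algorithm of An and Oh and on the clique-based separator theorem of~\cite{dBBKMZ}. To construct such a separator, he locates its center with an $\varepsilon$-net, divides the disks into size classes, and stabs each class with its own grid.

Recently, An, Kadria, Mulzer and Roditty~\cite{AKMR} used VC dimension and shifted quadtrees to obtain constant query time with size $O(n^{3/2+\varepsilon})$. Their expected preprocessing time is $O(n^{15/8})$.

\item \textbf{Geometric separators.}
Choosing a good curve among concentric squares or circles by averaging is a standard technique~\cite{SW,HP}. Bhattiprolu and Har-Peled~\cite{BH} used it, with a randomized algorithm, to place $O(\sqrt n)$ extra points that separate a Voronoi diagram. L\"offler and Mulzer~\cite[Section~4]{LM} found line separators for disjoint unit disks by discarding the extreme disks in the four axis directions.
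\end{itemize}

\subsection{Our Results.}
We prove the theorem of An and Oh, with the stronger bounds of Theorem~\ref{thm:main}, from first principles. The bounds do not improve on those of de~Berg. Our contribution is to replace both of the substantial results on which his proof rests by short direct arguments.
\begin{itemize}
\item \textbf{Spanners.}
In Section~\ref{sec:sparse}, we observe that finding an edge of the $\Theta$-graph amounts to finding the first circular sector in a fixed list that contains a given point. We do this by cutting the list into blocks of size $\sqrt n$ and sweeping each block. No range trees, power diagrams or dynamic envelopes are needed.

\item \textbf{Reachability oracles.}
In Section~\ref{sec:oracle}, we split the points without looking at their radii. Four coordinate quantiles and the pigeonhole principle give a balanced partition and $O(\sqrt n)$ \emph{portals}. One triangle inequality shows that every disk that reaches across the partition contains a portal. No separator theorem, size classes or $\varepsilon$-nets are needed.
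\end{itemize}

The rest of the framework is borrowed, although we prove everything that we use. The $\Theta$-graph of $G$, the chains and the chain indices (Lemmas~\ref{lem:chain}, \ref{lem:theta} and~\ref{lem:index}) are due to An and Oh, and Thorup~\cite{Thorup} used such indices earlier for planar digraphs. The recursion is de~Berg's. Lemma~\ref{lem:portal} is a variant of the separator of Bhattiprolu and Har-Peled, made explicit by a trimming step like that of L\"offler and Mulzer.

\section{Simple Algorithm for Computing a Sparse Subgraph}\label{sec:sparse}
In this section, we compute a subgraph $H$ of $G$ that has bounded in-degree and the same reachability relation as $G$.

\subsection{Chains and Theta Graphs}
Cover the plane by a set $\mathcal F$ of eight closed cones with apex at the origin and angle $\pi/4$. For $F\in\mathcal F$ and $x\in\mathbb R^2$, let $F_x=x+F$. Let $\prec_F$ order the points of $P$ by their projections onto the bisector of $F$, increasing in the direction in which $F$ opens, with ties broken in a fixed way.

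The \emph{chain} $C(x,F)$ is the list of all points $p\in P\cap F_x$ with $x\in D_p$, sorted by $\prec_F$. Thus every point of $P$ whose disk contains $x$ belongs to one of the eight chains of $x$.

\begin{lemma}\label{lem:chain}
If $v$ precedes $u$ in $C(x,F)$, then $(u,v)\in E$. Moreover, $|uv|<|ux|$ unless $v=x$.
\end{lemma}
\begin{proof}
Since $|ux|\le r_u$, it suffices to prove the second claim. Let $v\ne x$. Projecting onto the bisector of $F_x$ gives $|vx|\cos(\pi/8)\le |ux|$, so $0<|vx|<\sqrt2\,|ux|$. As $\angle uxv\le\pi/4$, the law of cosines gives
\[
|uv|^2\le |ux|^2+|vx|\bigl(|vx|-\sqrt2\,|ux|\bigr)<|ux|^2. \qedhere
\]
\end{proof}

A point $q\in P$ is the first element of each of its own chains $C(q,F)$. Let $H$ be the graph on $P$ that has, for every $q\in P$ and $F\in\mathcal F$, an edge to $q$ from the second element of $C(q,F)$, if there is one. Then $H$ is a subgraph of $G$ with in-degree at most eight.

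\begin{lemma}\label{lem:theta}
If $(u,q)\in E$, then $u$ reaches $q$ in $H$.
\end{lemma}
\begin{proof}
We use induction over the edges of $G$ in order of length. Choose $F$ with $u\in C(q,F)$, and let $v$ be the second element of this chain, so that $(v,q)$ is an edge of $H$. If $u=v$, there is nothing more to prove. Otherwise $v$ precedes $u$, and by Lemma~\ref{lem:chain}, $(u,v)$ is an edge of $G$ shorter than $(u,q)$. By induction, $u$ reaches $v$ in $H$, and hence also $q$.
\end{proof}

\subsection{Computing the Theta Graph}
We use a standard plane sweep in the style of Bentley and Ottmann~\cite{BO}.

\begin{lemma}\label{lem:sweep}
Given $n$ points and $b\le n$ closed convex circular sectors, we can count for every point the sectors that contain it in $O((b^2+n)\log n)$ total time.
\end{lemma}
\begin{proof}
Each sector is the region between its lower and its upper boundary, which are graphs of functions on the same closed interval. The number of sectors containing a point $q$ is therefore the number of lower boundaries passing through or below $q$, minus the number of upper boundaries passing strictly below $q$.

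Sweep a vertical line from left to right. Keep the lower and the upper boundaries that meet the line in two balanced search trees with subtree sizes, ordered by height and then by index. When the line is at $q$, two searches give the count for $q$.

A boundary consists of $O(1)$ segments and circular arcs, so any two boundaries change order $O(1)$ times. These changes and the endpoints of the boundaries form $O(b^2)$ events, which we list by brute force and sort together with the points. When the line arrives at the position of an event, and again when it leaves, we delete all boundaries involved in events there and reinsert those that meet the line. This takes $O(b^2)$ tree operations in total.
\end{proof}

Fix $F\in\mathcal F$, and let $S_p=D_p\cap(p-F)$ for $p\in P$. This is a sector with apex $p$, and $p\in C(q,F)$ if and only if $q\in S_p$. Hence the second element of $C(q,F)$ is the first point $p$ after $q$ in the order $\prec_F$ such that $q\in S_p$.

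Let $b=\lceil\sqrt n\,\rceil$. Sort $P$ by $\prec_F$ and cut it into at most $b$ blocks of at most $b$ consecutive points. For each block, apply Lemma~\ref{lem:sweep} to the sectors of the block and all points of $P$. This takes $O(n^{3/2}\log n)$ time in total. For each $q\in P$, now test the points after $q$ in its own block, in order. If none of their sectors contains $q$, scan the first later block in which $q$ has a positive count, if there is one. This takes $O(b)$ time per point. Doing so for all eight cones gives $H$.

\begin{theorem}\label{thm:sparse}
In $O(n^{3/2}\log n)$ time, we can compute a subgraph $H$ of $G$ with in-degree at most eight such that, for all $s,t\in P$, $s$ reaches $t$ in $H$ if and only if $s$ reaches $t$ in $G$.
\end{theorem}

\section{Reachability Oracle for Arbitrary Radii}\label{sec:oracle}
We split $P$ into two balanced parts so that every path between them visits one of $O(\sqrt n)$ chains. The paths through a chain are handled by a single comparison, and the paths inside a part are handled recursively.

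\subsection{Portals and the Separation Tree}

\begin{lemma}\label{lem:portal}
Let $Q$ be a set of $m\ge2$ points in the plane. In $O(m\log m)$ time, we can compute a partition of $Q$ into two parts $\qin$ and $\qout$, each of size at least $m/6$, and a set $X\subset\mathbb R^2$ of $O(\sqrt m)$ \emph{portals} with the following property. Whenever $p$ and $q$ lie in different parts, some $x\in X$ satisfies $|px|\le|pq|$.
\end{lemma}
\begin{proof}
Let $h=\lfloor m/6\rfloor$ and $k=\lceil\sqrt m\,\rceil$. Let $R$ be the closed axis-parallel rectangle that extends, in each coordinate, from the $(h+1)$-th smallest to the $(h+1)$-th largest value among the points of $Q$, counted with multiplicity. It contains at least $m-4h\ge\max\{2,m/3\}$ points of $Q$, so its longer side has positive length.

The claim is invariant under similarities. We may therefore assume that $R=[0,2k]\times[-a,a]$ with $0\le a\le k$ and, after a reflection, that its left half $[0,k]\times[-a,a]$ contains at least $m/6$ points of $Q$. Let $\|\cdot\|$ denote the maximum norm. The points in the left half have norm at most $k$. At least $h+1>m/6$ points have first coordinate at least $2k$, and hence norm at least $2k$.

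The $k$ sets
\[
N_c=\{q\in Q : c-\tfrac12<\|q\|<c+\tfrac12\},\qquad c=k,\dots,2k-1,
\]
are disjoint, so we can choose $c$ with $|N_c|\le m/k\le k$. Let $\qin$ consist of the points of norm at most $c$, and let $\qout=Q\setminus\qin$. Both parts have at least $m/6$ points, because $k\le c<2k$. Let $X$ consist of $N_c$ and the $8c$ integer points on the boundary of the square $[-c,c]^2$. Then $|X|<17k$. All these sets can be found by sorting the coordinates and the norms.

Now let $p$ and $q$ lie in different parts. If $q\in N_c$, take $x=q$. Otherwise, let $z$ be a point where the segment $pq$ meets the boundary of the square. Then $|zq|\ge\bigl|\|q\|-c\bigr|\ge1/2$, while some integer point $x\in X$ has $|zx|\le1/2$. Hence
\[
|px|\le|pz|+|zx|\le|pz|+|zq|=|pq|. \qedhere
\]
\end{proof}

The \emph{separation tree} $T$ is obtained by applying Lemma~\ref{lem:portal} recursively. Its root is $P$, a node $Q$ with at least two points has children $\qin$ and $\qout$, and its leaves are single points.

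The \emph{chains of an internal node} $Q$ are the lists $C(x,F)$ restricted to $Q$, for all portals $x$ of $Q$ and all $F\in\mathcal F$. There are $O(\sqrt{|Q|})$ of them. Once $Q$ is sorted in the eight orders $\prec_F$, each of them is found by one scan of $Q$.

\subsection{Chain Indices}
Let $C=\langle p_1,\dots,p_\ell\rangle$ be a chain of a node $Q$, and let $H[Q]$ be the subgraph of $H$ induced by $Q$. For $q\in Q$, define
\[
i_C(q)=\max\{i: q\text{ reaches }p_i\text{ in }H[Q]\},\qquad
j_C(q)=\min\{j: p_j\text{ reaches }q\text{ in }H[Q]\},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$.

\begin{lemma}\label{lem:index}
Let $s,t\in Q$.
\begin{itemize}
\item[\textnormal{(a)}] If $j_C(t)\le i_C(s)$, then $s$ reaches $t$ in $G$.
\item[\textnormal{(b)}] If some $s$-$t$ path in $H[Q]$ visits $C$, then $j_C(t)\le i_C(s)$.
\end{itemize}
Moreover, given $C$ and $H[Q]$, the indices of all points of $Q$ can be computed in $O(|Q|)$ time.
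\end{lemma}
\begin{proof}
For (a), let $i=i_C(s)$ and $j=j_C(t)$. Then $s$ reaches $p_i$ and $p_j$ reaches $t$. Either $i=j$, or $(p_i,p_j)\in E$ by Lemma~\ref{lem:chain}. For (b), if the path visits $p_g$, then $j_C(t)\le g\le i_C(s)$.

To compute $j_C$, consider $j=1,\dots,\ell$ in turn. If $p_j$ is unlabeled, search $H[Q]$ from $p_j$ through unlabeled vertices, and give the label $j$ to every vertex found. After each round, no edge leads from a labeled to an unlabeled vertex. So round $j$ labels exactly the vertices reached by $p_j$ and by none of $p_1,\dots,p_{j-1}$. Each of the at most $8|Q|$ edges is examined at most once. The indices $i_C$ are computed in the same way, with the edges and the order of $C$ reversed.
\end{proof}

\subsection{The Reachability Oracle}

\paragraph{Data structure.}
We compute $H$ once, by Theorem~\ref{thm:sparse}, and build $T$. Each point $q$ stores one record for every internal node $Q$ containing it, in order of depth. The record tells which child of $Q$ contains $q$, and lists $i_C(q)$ and $j_C(q)$ for all chains $C$ of $Q$.

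\paragraph{Query algorithm.}
Let $s,t\in P$. If $s=t$, we answer \textsf{YES}. Otherwise, we walk down from the root through the nodes that contain both $s$ and $t$. We answer \textsf{YES} if and only if $j_C(t)\le i_C(s)$ for some chain $C$ of one of these nodes.

\paragraph{Correctness.}
Every \textsf{YES} is correct by Lemma~\ref{lem:index}(a). Conversely, suppose that $s\ne t$ and $s$ reaches $t$ in $G$. Take an $s$-$t$ path in $H$, and let $Q$ be the deepest node of $T$ that contains all its vertices. Then $Q$ is internal, and the path has an edge $(p,q)$ whose endpoints lie in different children of $Q$. By Lemma~\ref{lem:portal}, some portal $x$ of $Q$ satisfies $|px|\le|pq|\le r_p$. Thus $x\in D_p$, so $p$ belongs to a chain of $Q$. By Lemma~\ref{lem:index}(b), we answer \textsf{YES}.

\paragraph{Complexity.}
A node at depth $d$ has at most $(5/6)^d n$ points. Hence the nodes containing a given point have
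\[
O\Bigl(\sum_{d\ge0}\sqrt{(5/6)^d\,n}\Bigr)=O(\sqrt n)
\]
chains in total. This bounds both the query time and the space per point.

At a node $Q$ with $m$ points, we spend $O(m\log m)$ time on sorting, on Lemma~\ref{lem:portal}, and on extracting the graphs of the children from $H[Q]$. We spend another $O(m)$ time on each of the $O(\sqrt m)$ chains. This is $O(\sqrt m)$ per point of $Q$, so by the same sum all nodes together take $O(n^{3/2})$ time. Adding the time to compute $H$ completes the proof of the following theorem.

\begin{theorem}\label{thm:main}
The transmission graph of any $n$ points in the plane with arbitrary positive radii has a reachability oracle of size $O(n^{3/2})$ and query time $O(\sqrt n)$ that can be built deterministically in $O(n^{3/2}\log n)$ time. In particular, its size and preprocessing time are $O(n^{5/3})$, and its query time is $O(n^{2/3})$.
\end{theorem}

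The logarithmic factor comes only from Theorem~\ref{thm:sparse}. Taking for $H$ the spanner of An and Oh, which also has bounded in-degree and is computed in $O(n\log^3 n)$ time, would remove this factor and recover de~Berg's preprocessing time as well.

\end{document}
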